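\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{{\rm cf}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\acc}{{\rm acc}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}

\def\qedref#1{$\qed_{\ref{#1}}$}

\title{The first singular cardinal with a Magidor filter}
\author{Claude}
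\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}$ that the first singular cardinal which carries a Magidor filter is $\aleph_{\varepsilon_0}$, and that this cardinal carries a strong Magidor filter.
Strong Magidor filters exist on an $\omega$-closed unbounded set of singular cardinals below $\Theta$, and unboundedly many $\kappa<\Theta$ carry a normal ultrafilter which satisfies Rowbottom's theorem for every exponent below $\kappa$.
If $V=L(\R)$, then every singular cardinal below $\Theta$ with a Magidor filter is a limit of regular cardinals.
This answers the questions of Ben-Neria and Garti \cite{BG} on Magidor filters, and confirms their expectation that $\aleph_\omega$ carries none.
\end{abstract}

\maketitle

\section{Introduction}

In this work we ask which singular cardinals carry a filter of homogeneous sets for colorings of infinite sets.
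Our base theory is $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}$.

Let $\lambda$ be a cardinal and $A\subseteq\lambda$.
We write $[A]^{\omega\text{-bd}}$, $[A]^{\aleph_0\text{-bd}}$ and $[A]^{<\beta\text{-bd}}$ for the families of subsets of $A$ which are bounded in $\lambda$ and have, respectively, order type $\omega$, size $\aleph_0$, and size less than $\beta$.
Following Garti and Hayut \cite{GH}, $\lambda$ is Magidor iff $\lambda\rightarrow[\lambda]^{\aleph_0\text{-bd}}_\lambda$, and strongly Magidor iff $\lambda\rightarrow[\lambda]^{<\beta\text{-bd}}_\lambda$ for all $\beta<\lambda$.
The filter versions require that the sets which omit colors come from one filter.

\begin{definition}
\label{deffilters}{(Magidor filters)} \newline
Let $\mathscr{F}$ be a filter over $\lambda$ which extends the cobounded filter and all of whose members have size $\lambda$.
\begin{enumerate}
\item [$(\aleph)$] $\mathscr{F}$ is Magidor iff each $c:[\lambda]^{\aleph_0\text{-bd}}\rightarrow\lambda$ omits a color on $[A]^{\aleph_0\text{-bd}}$ for some $A\in\mathscr{F}$.
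\item [$(\beth)$] $\mathscr{F}$ is $\omega$-Magidor iff the same holds with $\omega$-bd in place of $\aleph_0$-bd.
\item [$(\gimel)$] $\mathscr{F}$ is a strong Magidor filter iff the same holds with ${<}\beta$-bd in place of $\aleph_0$-bd, for every $\beta<\lambda$.
\end{enumerate}
\end{definition}

Magidor cardinals are consistent with \textsf{ZFC} relative to rank-into-rank axioms.
Magidor filters are not, by a theorem of Garti, Hayut and Shelah, who asked in \cite[Question 2.5]{GHS} whether \textsf{AD} yields one over a singular cardinal of countable cofinality.
Ben-Neria and Garti \cite{BG} proved that under \textsf{AD} there are singular Magidor cardinals, $\aleph_{\omega+\omega}$ among them.
They also treated $\omega$-Magidor filters over singular cardinals in Prikry extensions of $L(\R)$, where \textsf{AD} no longer holds.
They asked whether a singular cardinal below $\Theta$ can carry a Magidor filter under \textsf{AD} \cite[Question 4.4]{BG}, and whether a singular cardinal can carry a strong Magidor filter, under \textsf{AD} or in any model at all \cite[Question 4.5]{BG}.
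They expected that $\aleph_\omega$ carries no Magidor filter under \textsf{AD}, although it carries a J\'onsson filter.

Let $\bd^1_\omega$ be the supremum of the projective ordinals. By Jackson's computation it equals $\aleph_{\varepsilon_0}$.

\begin{theorem}
\label{mtfirst}
The cardinal $\bd^1_\omega$ carries a strong Magidor filter.
No smaller singular cardinal carries even an $\omega$-Magidor filter.
\end{theorem}

Higher up such filters abound.
Their source is an extension of Rowbottom's theorem from finite exponents to all exponents below the measurable cardinal.

\begin{theorem}
\label{mtmany}${}$
\begin{enumerate}
\item [$(\aleph)$] Unboundedly many $\kappa<\Theta$ carry a normal ultrafilter $\mathscr{U}$ such that for all $\gamma,\delta<\kappa$, every $c:[\kappa]^\gamma\rightarrow\delta$ is constant on $[A]^\gamma$ for some $A\in\mathscr{U}$.
\item [$(\beth)$] There is an $\omega$-closed unbounded set of singular cardinals below $\Theta$ each of which carries a strong Magidor filter.
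\end{enumerate}
\end{theorem}

Here $[A]^\gamma$ consists of \emph{all} subsets of $A$ of order type $\gamma$, with no restriction on continuity or uniform cofinality.
In the other direction we have the following.

\begin{theorem}
\label{mtnecessary}
Assume $V=L(\R)$.
If a singular cardinal $\lambda<\Theta$ carries an $\omega$-Magidor filter, then $\cf(\lambda)=\omega$ and $\lambda$ is a limit of regular cardinals.
\end{theorem}

The closest other work known to us is a preprint of Chan \cite{Chan} on the questions of \cite{BG}, which we quote from memory.
As we recall it, it shows under \textsf{AD} that $\aleph_\omega$ is Magidor, that there are singular strongly Magidor cardinals such as $\bd^1_\omega$, and that some singular cardinals carry Magidor filters.
We claim no priority for these statements and we do not use them.
To our knowledge the strong filters, the ultrafilters of Theorem \ref{mtmany} and the nonexistence results are new.

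We use the following standard consequences of \textsf{AD}, see \cite{Mos} and \cite{J10}.
Every set of reals has the Baire property, and a wellordered union of meager sets is meager.
The coding lemma says that if $\preceq$ is a prewellordering of $\R$ of length $\delta$ and $(X_i:i<\delta)$ are nonempty sets of reals, then there are nonempty $Z_i\subseteq X_i$ such that $\{(y,z):z\in Z_{{\rm rank}(y)}\}$ is $\bS^1_1$ in $\preceq$ and its complement.
We identify a set of ordinals $h$ with its increasing enumeration, and we let $\acc(h)$ be the set of $\zeta>0$ with $\zeta=\sup(h\cap\zeta)$.

The sections are as follows:\\

\noindent
In \textbf{Section \ref{sec:sufficient}} we reduce the existence of strong Magidor filters to the existence of stationary sets whose nonreflection can be witnessed uniformly.\\

\noindent
In \textbf{Section \ref{sec:existence}} we find such sets at stable ordinals and at the projective ordinals. This gives Theorem \ref{mtmany} and the first half of Theorem \ref{mtfirst}.\\

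\noindent
In \textbf{Section \ref{sec:necessary}} we derive a fragment of $\mathsf{DC}_{\omega_1}$ from determinacy, and use it to prove Theorem \ref{mtnecessary} and the second half of Theorem \ref{mtfirst}.

\section{Sufficient conditions for strong Magidor filters}
\label{sec:sufficient}

Prikry \cite{Prikry} built a Rowbottom filter over a limit of $\omega$ measurable cardinals by gluing their normal measures.
We shall do the same, but the measures must be chosen with care.
An $\omega$-closed set is useless already for order type $\omega^2$, since a subset can code any real by including or omitting its own limit points.
Points of large cofinality avoid this problem.
However, the usual partition theorems apply to a set $x$ of such points only if one can choose cofinal sequences for all members of $x$ at once, and for uncountable $x$ this is an instance of choice.

We start from the hypothesis of Martin's partition theorem, see \cite[Section 2]{J10}.

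\begin{definition}
\label{defcoding}
Let $\kappa$ be regular and uncountable.
A \emph{Martin coding} of $\kappa$ consists of a class $\Sigma$ of sets of reals, closed under finite intersections and continuous images and preimages, and of sets $R_{\alpha\beta}\subseteq\R$ for $\alpha,\beta<\kappa$, such that:
\begin{enumerate}
\item [$(a)$] For each $\alpha$ the sets $R_{\alpha\beta}$ are pairwise disjoint, and $\bigcap_{\alpha<\kappa}R_{\alpha F(\alpha)}\neq\emptyset$ for every $F:\kappa\rightarrow\kappa$.
\item [$(b)$] $\bigcap_{\alpha'\leq\alpha}\bigcup_{\beta'\leq\beta}R_{\alpha'\beta'}\in\Sigma$ for all $\alpha,\beta<\kappa$.
\item [$(c)$] If $X\in\Sigma$ and $X\subseteq\bigcup_{\beta<\kappa}R_{\alpha\beta}$, then $X\subseteq\bigcup_{\beta<\eta}R_{\alpha\beta}$ for some $\eta<\kappa$.
\item [$(d)$] If $\delta<\kappa$ and $(X_i:i<\delta)$ are nonempty sets of reals, then some $Z\in\Sigma$ is contained in $\bigcup_{i<\delta}X_i$ and meets every $X_i$.
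\end{enumerate}
We write $x\langle\alpha\rangle=\beta$ when $x\in R_{\alpha\beta}$, and call $x$ \emph{total} when $x\langle\alpha\rangle$ is defined for all $\alpha<\kappa$.

A \emph{Martin sequence} is an increasing sequence $(\kappa_n:n<N)$, where $1\leq N\leq\omega$, with a Martin coding of each $\kappa_n$, such that for $m<n$ the class $\Sigma_n$ includes $\Sigma_m$ and contains the set of total codes of $\kappa_m$.
\end{definition}

The next lemma is Martin's argument, run at all the $\kappa_n$ together.

\begin{lemma}
\label{lempolarized}
Let $(\kappa_n:n<N)$ be a Martin sequence, let $\delta<\kappa_0$, and let $c_i:\prod_{n<N}[\kappa_n]^{\kappa_n}\rightarrow 2$ for $i<\delta$.
Then there are $H_n\in[\kappa_n]^{\kappa_n}$ such that every $c_i$ is constant on $\prod_{n<N}[H_n]^{\kappa_n}$.
\end{lemma}

\par\noindent\emph{Proof}. \newline
We view a real $x$ as a sequence $(x_n:n<N)$ and read $x_n$ in the coding of $\kappa_n$.
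Say that $x$ \emph{fails} at $(n,\alpha)$ iff $x_n\langle\alpha\rangle$ is undefined.
In the game $G_i$, player I produces $x$ and player II produces $y$.
If one of them fails somewhere, consider the lexicographically first pair at which a failure occurs.
Player I loses if $x$ fails there, and otherwise II loses.
If there is no failure, put
$$
f_n(\xi)=\sup\{x_n\langle\omega\xi+k\rangle,\ y_n\langle\omega\xi+k\rangle:k\in\omega\}
$$
for $\xi<\kappa_n$.
Then II wins iff every $f_n$ is strictly increasing and $c_i(f_n:n<N)=1$.

Code strategies by reals, with a digit which tells whose strategy it is.
By \textsf{AD} and $(d)$ there is $Z\in\Sigma_0$ such that each member of $Z$ is a winning strategy in some $G_i$, and each $G_i$ has a winning strategy in $Z$.
Let $\tau[u]$ be the real produced by $\tau$ when the opponent plays $u$.

Fix $n<N$ and $\alpha,\beta<\kappa_n$.
Let $Y$ be the set of all $u$ such that $u_m$ is total for $m<n$, and $u_n\langle\alpha'\rangle$ is defined and at most $\beta$ for $\alpha'\leq\alpha$.
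Then $Y\in\Sigma_n$, and hence $\{\tau[u]_n:\tau\in Z,u\in Y\}\in\Sigma_n$.
If $\tau\in Z$ and $u\in Y$, then $\tau[u]$ does not fail at $(n,\alpha)$, since otherwise $\tau$ would lose.
By $(c)$ the values $\tau[u]_n\langle\alpha\rangle$ have a supremum $b_n(\alpha,\beta)<\kappa_n$.

Let $D_n\subseteq\kappa_n$ be the club of ordinals closed under $b_n$, and set
$$
H_n=\{D_n(\omega\eta+\omega):\eta<\kappa_n\}.
$$
Suppose that $h_n\in[H_n]^{\kappa_n}$ for $n<N$.
When $h_n(\xi)=D_n(\omega\eta+\omega)$, define $F_n(\omega\xi+k)=D_n(\omega\eta+k)$.
The function $F_n$ is increasing.
Choose $u$ so that $u_n\langle\alpha\rangle=F_n(\alpha)$ for all $n$ and $\alpha$.
For $\alpha=\omega\xi+k$ we have $\alpha\leq F_n(\alpha)<h_n(\xi)\in D_n$, so for every $\tau\in Z$,
$$
\tau[u]_n\langle\alpha\rangle\leq b_n(\alpha,F_n(\alpha))<h_n(\xi).
$$
Thus the run of $u$ against $\tau$ has no failure and yields $f_n=h_n$ for all $n$.
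It follows that $c_i(h_n:n<N)$ is $1$ if II wins $G_i$, and $0$ if I does.

\hfill \qedref{lempolarized}

The following notion isolates the amount of choice we need.

\begin{definition}
\label{defsparse}
Let $\kappa$ be regular and $\omega\leq\beta<\kappa$.
A stationary set $S\subseteq\kappa$ is \emph{$\beta$-sparse} iff:
\begin{enumerate}
\item [$(\aleph)$] $\cf(\alpha)>\beta$ for every $\alpha\in S$.
\item [$(\beth)$] For every $x\subseteq S$ with $\otp(x)\leq\beta$ there is a sequence $(e_\alpha:\alpha\in x)$ in which each $e_\alpha$ is a club of $\alpha$ disjoint from $S$.
\end{enumerate}
\end{definition}

An end-segment of a $\beta$-sparse set is again $\beta$-sparse.
The idea of coloring a set by its first accumulation point in $S$ is used in \cite{KKMW} to obtain normal measures on regular cardinals.
Sparseness allows us to prescribe the first $\beta$ such points.

\begin{lemma}
\label{lemprescribe}
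Let $S\subseteq\kappa$ be $\beta$-sparse, let $H\in[\kappa]^\kappa$, and let $x\subseteq S\cap\acc(H)$ have order type at most $\beta$.
Then $x$ is an initial segment of $S\cap\acc(h)$ for some $h\in[H]^\kappa$.
\end{lemma}

\par\noindent\emph{Proof}. \newline
Fix $(e_\alpha:\alpha\in x)$ as in the definition.
For $\alpha\in x$ let $\alpha^-=\sup(x\cap\alpha)$, which is below $\alpha$ as $\cf(\alpha)>\beta$.
The set
$$
h_\alpha=\{\min(H-(\eta+1)):\eta\in e_\alpha-\alpha^-\}
$$
is a cofinal subset of the interval $(\alpha^-,\alpha)$.
If $a<a'$ are in $h_\alpha$, then $e_\alpha$ meets $[a,a')$.
So the accumulation points of $h_\alpha$ below $\alpha$ lie in $e_\alpha$, and hence outside $S$.

Let $h=\bigcup_{\alpha\in x}h_\alpha\cup(H-(\sup(x)+1))$.
Clearly $x\subseteq S\cap\acc(h)$.
Suppose that $\zeta\in\acc(h)-x$ and $\zeta\leq\sup(x)$.
If $\zeta\in\acc(x)$, then $\cf(\zeta)\leq\beta$.
Otherwise $\zeta\in(\alpha^-,\alpha)$ for some $\alpha\in x$, and then $\zeta\in e_\alpha$.
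In both cases $\zeta\notin S$.

\hfill \qedref{lemprescribe}

\begin{proposition}
\label{prophomogeneous} Suppose that:
\begin{enumerate}
\item [$(a)$] $(\kappa_n:n<N)$ is a Martin sequence and $\omega\leq\beta\leq\delta<\kappa_0$.
\item [$(b)$] $S_n\subseteq\kappa_n$ is $\beta$-sparse, and $S_n\cap\kappa_m=\emptyset$ for $m<n$.
\item [$(c)$] $c$ assigns an ordinal to each $x\subseteq\bigcup_{n<N}S_n$ which has order type at most $\beta$ and meets only finitely many $S_n$.
\end{enumerate}
Call $(\otp(x\cap S_n):n<N)$ the type of $x$.
Then there are clubs $C_n\subseteq\kappa_n$ with the following property.
If $x,x'\subseteq\bigcup_{n<N}(C_n\cap S_n)$ are in the domain of $c$ and have the same type, and $c(x)<\delta$, then $c(x')=c(x)$.
\end{proposition}

\par\noindent\emph{Proof}. \newline
There are $|\beta|$ types.
For a type $t=(\gamma_n:n<N)$ and $\bar{h}\in\prod_{n<N}[\kappa_n]^{\kappa_n}$, let $x_t(\bar{h})$ be the union over $n$ of the first $\gamma_n$ elements of $S_n\cap\acc(h_n)$.
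These elements exist since $S_n$ is stationary.
For $i<\delta$ let $c_{t,i}(\bar{h})=1$ iff $c(x_t(\bar{h}))=i$.
Apply Lemma \ref{lempolarized} to these $|\delta|$ colorings, and let $C_n=\acc(H_n)\cap\kappa_n$.

If $x$ and $x'$ are as in the statement and have type $t$, then Lemma \ref{lemprescribe} gives $\bar{h},\bar{h}'\in\prod_{n<N}[H_n]^{\kappa_n}$ with $x=x_t(\bar{h})$ and $x'=x_t(\bar{h}')$.
For $i=c(x)$ we get $c_{t,i}(\bar{h}')=c_{t,i}(\bar{h})=1$.

\hfill \qedref{prophomogeneous}

\begin{theorem}
\label{thmsufficient} (Strong Magidor filters over singular cardinals) \newline
Assume that:
\begin{enumerate}
\item [$(\aleph)$] $(\kappa_n:n\in\omega)$ is a Martin sequence with supremum $\lambda$.
\item [$(\beth)$] $S_n\subseteq\kappa_n$ is stationary for each $n$.
\item [$(\gimel)$] For every infinite $\beta<\lambda$ and all large enough $n$, some end-segment of $S_n$ is $\beta$-sparse.
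\end{enumerate}
Let $\mathscr{F}$ consist of all $A\subseteq\lambda$ such that for all large enough $n$ there is a club $C\subseteq\kappa_n$ with $C\cap S_n\subseteq A$.
Then $\mathscr{F}$ is a strong Magidor filter.
\end{theorem}

\par\noindent\emph{Proof}. \newline
It is clear that $\mathscr{F}$ is a filter, that it contains the cobounded sets, and that its members have size $\lambda$.
Let $\beta<\lambda$ be an infinite cardinal and let $c:[\lambda]^{<\beta\text{-bd}}\rightarrow\lambda$.
Extend $c$ by the value $0$ to sets of order type $\beta$.

The filter does not change if we drop finitely many $\kappa_n$, or replace each $S_n$ by an end-segment.
So we may assume that the hypotheses of Proposition \ref{prophomogeneous} hold with $\delta=\beta^+$.
Take the clubs $C_n$ it provides, and let $A=\bigcup_{n\in\omega}(C_n\cap S_n)\in\mathscr{F}$.
A bounded subset of $A$ meets only finitely many $S_n$.
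Each of the $\beta$ types contributes at most one color below $\beta^+$.
Hence some ordinal below $\beta^+$ is missing from $c''[A]^{<\beta\text{-bd}}$.

\hfill \qedref{thmsufficient}

\section{Sparse sets and singular cardinals}
\label{sec:existence}

In this section we give two constructions of sparse sets.
The first one uses admissibility, and works unboundedly often below $\Theta$.

For $B\subseteq\R$ let $M_\alpha=L_\alpha(B,\R)$, where the hierarchy starts from a transitive set which has $B$ and $\R$ as elements.
Let $\kappa$ be least with $M_\kappa\prec_{\Sigma_1}L(B,\R)$.
We call an ordinal \emph{stable} iff it arises in this way from some $B$.
We recall the basic facts, see \cite{KoW}.
Let $P$ be the set of reals which code a $\Sigma_1$ statement, with parameters in $\R\cup\{B,\R\}$, that holds in $L(B,\R)$.
For $y\in P$ let $\|y\|$ be the first limit ordinal $\alpha$ such that the statement holds in $M_\alpha$.
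The ordinals $\|y\|$ are cofinal in $\kappa$, and $M_\kappa$ is admissible.
Moreover $\kappa$ is a regular cardinal below $\Theta$, and it is the supremum of the lengths of the prewellorderings of $\R$ in $M_\kappa$.
As $B$ may code any prewellordering, the stable ordinals are unbounded in $\Theta$.

Let $|y|$ be the rank of $y$ in the prewellordering of $P$ given by $\|\cdot\|$.
Put $P_\eta=\{y\in P:|y|<\eta\}$ and $Q_\eta=\{y\in P:|y|=\eta\}$.
Call $\alpha$ \emph{good} iff $M_\alpha$ is admissible and the ordinals $\|y\|$ below $\alpha$ are cofinal in $\alpha$.
Thus $\kappa$ is good.
If $\alpha$ is good, then by admissibility these ordinals have order type $\alpha$.
So $P_\alpha=\{y:\|y\|<\alpha\}$, and $(P_\eta:\eta<\alpha)$ is $\Sigma_1$ over $M_\alpha$.
By $\Sigma_1$-collection,
\begin{equation}
\label{eqbounded}
X\in M_\alpha\text{ and }X\subseteq P_\alpha\quad\Longrightarrow\quad X\subseteq P_\eta\text{ for some }\eta<\alpha.
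\end{equation}

The coding in the next lemma is the one of Kechris, Kleinberg, Moschovakis and Woodin \cite{KKMW}.

\begin{lemma}
\label{lemstablecoding}
Every increasing sequence of stable ordinals of length at most $\omega$ is a Martin sequence.
\end{lemma}

\par\noindent\emph{Proof}. \newline
Let $\kappa$ be as above and let $\Sigma=\mathcal{P}(\R)\cap M_\kappa$.
Let $(U_x(X,Y):x\in\R)$ be the standard parametrization of the subsets of $\R^2$ which are $\bS^1_1$ in $X$ and $Y$.
The uniform coding lemma (\cite{KKMW}, \cite{KoW}) says that for each $Z\subseteq P\times\R$ there is a real $x$ such that, for all $\alpha<\kappa$, the set $U_x(P_\alpha,Q_\alpha)$ is contained in $Z\cap(Q_\alpha\times\R)$ and is nonempty if the latter is.
Define
$$
R_{\alpha\beta}=\{x:\emptyset\neq U_x(P_\alpha,Q_\alpha)\subseteq Q_\alpha\times Q_\beta\}.
$$
Item $(a)$ of Definition \ref{defcoding} follows by taking $Z=\bigcup_{\alpha<\kappa}Q_\alpha\times Q_{F(\alpha)}$.
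The map $(\alpha,\beta)\mapsto R_{\alpha\beta}$ is $\Sigma_1$ over $M_\kappa$, so admissibility gives $(b)$ and $(c)$.
The coding lemma gives $(d)$.

Now let $\kappa'>\kappa$ be stable, with associated admissible set $M'$.
There is a prewellordering of length $\kappa$ in $M'$.
It is not in $M_\kappa$, so by Wadge's lemma $B$ is reducible to it.
Hence $B\in M'$, and then $M_\kappa\in M'$.
Therefore $M'$ contains every member of $\Sigma$, and also the set of total codes, which is definable over $M_\kappa$.

\hfill \qedref{lemstablecoding}

View each real $z$ as a strategy for player II, and let $z[y]$ be its response to $y$.
Say that $\eta$ is \emph{$z$-closed} iff $z[y]\in P_\eta$ for all $y\in P_\eta$.
Define
$$
S^\kappa=\{\alpha<\kappa:\text{for some }z\in\R,\ \alpha\text{ is the first good $z$-closed ordinal}\}.
$$

\begin{proposition}
\label{propstable}
The set $S^\kappa$ is stationary, and for every infinite $\beta<\kappa$ it has a $\beta$-sparse end-segment.
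\end{proposition}

\par\noindent\emph{Proof}. \newline
Let $C\subseteq\kappa$ be a club.
Consider the Solovay game in which I plays $y$, II plays $y'$, and II wins iff either $y\notin P$, or $y,y'\in P$ and $C$ meets the interval $(|y|,|y'|)$.
The plays of a winning strategy for I would form a $\bS^1_1$ subset of $P$.
By \eqref{eqbounded} this set would be bounded, and II would defeat the strategy by playing a code of a large ordinal.
So II has a winning strategy $z$.

The ordinal $\kappa$ is good and $z$-closed.
The existence of such an ordinal is a $\Sigma_1$ statement about $z$, $B$ and $\R$, so the first one, say $\alpha$, is below $\kappa$.
Then $\alpha\in S^\kappa$.
Also $\alpha\in\acc(C)$ by the choice of $z$, so $\alpha\in C$.

Now fix $\beta$, and fix $\eta_0<\kappa$ such that $M_{\eta_0}$ contains a prewellordering of $\R$ of length $\beta$.
The choice sets which the coding lemma provides for this prewellordering belong to $M_\alpha$ for \emph{every} good $\alpha>\eta_0$.
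We claim that $S=S^\kappa-(\eta_0+1)$ is $\beta$-sparse.

Let $\alpha\in S$ and $f:\beta\rightarrow\alpha$.
Some $X\in M_\alpha$ is contained in $\bigcup_{\xi<\beta}Q_{f(\xi)}$ and meets every $Q_{f(\xi)}$.
By \eqref{eqbounded}, $f$ is bounded in $\alpha$.
So $\cf(\alpha)>\beta$.

Let $x=\{\alpha_\xi:\xi<\gamma\}\subseteq S$, where $\gamma\leq\beta$.
By the coding lemma there is a sequence $(Z_\xi:\xi<\gamma)$ of nonempty sets such that $Z_\xi\in M_{\alpha_\xi}$, and $\alpha_\xi$ is the first good $z$-closed ordinal for every $z\in Z_\xi$.
We cannot choose one member of each $Z_\xi$, so we use all of them:
$$
e_{\alpha_\xi}=\{\eta<\alpha_\xi:\eta\text{ is $z$-closed for every }z\in Z_\xi\}.
$$
This set is closed in $\alpha_\xi$.
It contains no good ordinal, so it is disjoint from $S$.
For $\eta<\alpha_\xi$ the set $\{z[y]:z\in Z_\xi,y\in P_\eta\}$ belongs to $M_{\alpha_\xi}$ and is contained in $P_{\alpha_\xi}$.
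By \eqref{eqbounded} it is contained in $P_{\eta'}$ for some $\eta'\in(\eta,\alpha_\xi)$.
Iterating $\omega$ times and using $\cf(\alpha_\xi)>\omega$, we see that $e_{\alpha_\xi}$ is unbounded in $\alpha_\xi$.

\hfill \qedref{propstable}

\par\noindent\emph{Proof of Theorem \ref{mtmany}}. \newline
$(\aleph)$ Let $\kappa$ be stable, and let $\mathscr{U}$ be the filter generated by $S^\kappa$ and the clubs of $\kappa$.
Given $c:[\kappa]^\gamma\rightarrow\delta$, apply Proposition \ref{prophomogeneous} with $N=1$ to a sufficiently sparse end-segment of $S^\kappa$, enlarging $\delta$ and extending $c$ to the other order types if necessary.
This yields $A\in\mathscr{U}$ such that $c$ is constant on $[A]^\gamma$.
The case $\gamma=1$ shows that $\mathscr{U}$ is a $\kappa$-complete ultrafilter.

By the case $\gamma=2$, a regressive function $g$ is constant or injective on some $A\in\mathscr{U}$.
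If it is injective, then the ordinals $\zeta$ such that $g(\alpha)<\zeta$ implies $\alpha<\zeta$ for all $\alpha\in A$ form a club.
This club is disjoint from $A$, which is impossible.
So $\mathscr{U}$ is normal.

$(\beth)$ By \textsf{DC} we have $\cf(\Theta)>\omega$.
So the suprema of increasing $\omega$-sequences of stable ordinals form an $\omega$-closed unbounded subset of $\Theta$.
Theorem \ref{thmsufficient} applies to each of them, by Lemma \ref{lemstablecoding} and Proposition \ref{propstable}.

\hfill \qedref{mtmany}

\begin{remark}
The range of exponents in Theorem \ref{mtmany}$(\aleph)$ is optimal.
A stationary subset of $\kappa$ contains some of its own accumulation points, and it has a subset of size $\kappa$ which contains none of its own.
So no normal ultrafilter has the property for $\gamma=\kappa$.
\end{remark}

We turn to $\bd^1_\omega$.
For the rest of this section let $\kappa_n=\bd^1_{2n+1}$.
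We need three known results.
\begin{enumerate}
\item [(A)] (Martin for $n=0$, Jackson for $n>0$; see \cite{J88}, \cite{J99}, \cite{J10}.)
There are $\bD^1_{2n+1}$ sets $R_{\alpha\beta}$, for $\alpha,\beta<\kappa_n$, which satisfy $(a)$ and $(c)$ of Definition \ref{defcoding} with $\Sigma=\bS^1_{2n+1}$.
In the terminology of \cite{J10}, $\kappa_n$ is $\kappa_n$-reasonable; this is how its strong partition property is proved.
\item [(B)] (Kechris and Woodin \cite{KW}.)
Let $\gamma=\kappa_m$ for some $m$.
There are a projective set $W$, a projective norm $\varphi$ from $W$ onto $\gamma$, and a continuous $G:{}^\omega\gamma\rightarrow\R$ with the following property.
For each $\xi<\gamma$ there is a countable $\sigma_0\subseteq\gamma$ such that $G(\xi^\frown s)\in W$ and $\varphi(G(\xi^\frown s))=\xi$ whenever $\sigma_0\subseteq\ran(s)$.
\item [(C)] (\cite{KKMW}, \cite{Mos81}.)
If $\gamma<\bd^1_\omega$, then every game on $\gamma$ whose payoff is the preimage of a projective set under a continuous map from ${}^\omega\gamma$ to $\R$ is determined.
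\end{enumerate}

By a theorem of Martin, $\bD^1_{2n+1}$ is closed under unions and intersections of length less than $\kappa_n$, see \cite{J10}.
Together with (A) and the coding lemma, this shows that $(\kappa_n:n\in\omega)$ is a Martin sequence.
There are no good ordinals in this region, so we obtain sparse sets differently: we attach a cofinal map to each \emph{code} of an index, and then average over generic codes.

\begin{proposition}
\label{propprojective}
For $n\geq 2$ the set $S_n=\{\alpha<\kappa_n:\cf(\alpha)=\kappa_{n-1}\}$ is $\kappa_{n-2}$-sparse.
\end{proposition}

\par\noindent\emph{Proof}. \newline
Write $\gamma=\kappa_{n-2}$ and $\rho=\kappa_{n-1}$.
As $\rho$ is regular, $S_n$ is stationary, and only item $(\beth)$ of Definition \ref{defsparse} needs proof.
Let $(\alpha_\xi:\xi<\gamma)$ be a sequence of members of $S_n$, possibly with repetitions.
It suffices to find a sequence $(r_\xi:\xi<\gamma)$ of nondecreasing unbounded maps $r_\xi:\alpha_\xi\rightarrow\rho$.
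Indeed, the points at which $r_\xi$ takes a new value form a cofinal subset of $\alpha_\xi$ of order type $\rho$.
Its accumulation points below $\alpha_\xi$ form a club of ordinals of cofinality less than $\rho$.

Take $W,\varphi,G$ as in (B), and let $W_\xi=\{y\in W:\varphi(y)=\xi\}$.
Let $\psi$ be a $\bP^1_{2n-1}$-norm from a complete $\bP^1_{2n-1}$ set $T$ onto $\rho$.
By the coding lemma, all relations on $\kappa_n$ are projective in the codes, at a fixed level.
So the relation ``$y\in W$ and $v$ codes a nondecreasing unbounded map from $\alpha_{\varphi(y)}$ to $\rho$'' is projective.
Uniformizing it, we obtain such a map $r^y$ for every $y\in W$, and the relation $r^y(t)\leq\eta$ is projective in the codes.

Fix $\xi<\gamma$.
Call $X\subseteq W_\xi$ \emph{large} iff there is a cofinal family of countable sets $\sigma\subseteq\gamma$, closed under unions of increasing $\omega$-sequences, for each of which
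$$
\{s\in{}^\omega\sigma:G(\xi^\frown s)\in X\}\text{ is comeager in }{}^\omega\sigma.
$$
By \textsf{DC} any two such families have a common infinite member, so any two large sets intersect.
We shall prove the following:

\begin{center}
$(\star)$\quad If $J:W_\xi\rightarrow\rho$ is projective in the codes, \\ then $J$ is bounded on a large set.
\end{center}

Consider the game in which the players alternately choose nonempty finite sequences from $\gamma$, with concatenation $s$, and II also plays one digit of a real $w$ at each turn.
Let $y=G(\xi^\frown s)$.
Player II wins iff $w\in T$ and, in case $y\in W_\xi$, also $J(y)<\psi(w)$.
The game is determined by (C).
Let $\sigma_0$ be as in (B).

Given a strategy for I, take a countable $\sigma\supseteq\sigma_0$ which is closed under it.
The surjections are comeager in ${}^\omega\sigma$, so $s\mapsto J(G(\xi^\frown s))$ is defined on a comeager set.
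Only countably many of its fibers are nonmeager, and the union of the other fibers is meager.
So there is $w\in T$ such that $J(G(\xi^\frown s))<\psi(w)$ for comeager many $s\in{}^\omega\sigma$.
Player II defeats the strategy by playing $w$ and steering $s$ into this comeager set.

Hence II has a winning strategy $\tau$.
The reals $w$ which $\tau$ produces form a $\gamma$-Suslin subset of $T$.
Since $\gamma<\rho$ this set is $\bS^1_{2n-1}$, so $\psi$ is bounded on it by some $\eta<\rho$.
If $\sigma\supseteq\sigma_0$ is countable and closed under $\tau$, then $\tau$ restricts to a strategy in the Banach--Mazur game on ${}^\omega\sigma$.
By the Banach--Mazur theorem, comeager many $s\in{}^\omega\sigma$ satisfy $G(\xi^\frown s)\in W_\xi$ and $J(G(\xi^\frown s))<\eta$.
This proves $(\star)$.

For $t<\alpha_\xi$ we may therefore define
$$
r_\xi(t)=\min\{\eta<\rho:\{y\in W_\xi:r^y(t)\leq\eta\}\text{ is large}\}.
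$$
This definition is uniform in $\xi$, and $r_\xi$ is nondecreasing.
To see that it is unbounded, fix $\eta<\rho$ and some $y_0\in W_\xi$.
For $y\in W_\xi$ let $t(y)$ be the least $t$ with $r^y(t)>\eta$.
By $(\star)$ the function $y\mapsto r^{y_0}(t(y))$ is bounded on a large set.
As $r^{y_0}$ is nondecreasing and unbounded, some $t<\alpha_\xi$ exceeds $t(y)$ for all $y$ in that set.
Thus $\{y\in W_\xi:r^y(t)>\eta\}$ is large.
Large sets intersect, so $r_\xi(t)>\eta$.

\hfill \qedref{propprojective}

Applying Theorem \ref{thmsufficient} to $(\kappa_n:2\leq n<\omega)$, we conclude:

\begin{corollary}
\label{corprojective}
There is a strong Magidor filter over $\bd^1_\omega$.
\end{corollary}

\hfill \qedref{corprojective}

\section{Singular cardinals without Magidor filters}
\label{sec:necessary}

Tryba \cite{Tryba} proved in \textsf{ZFC} that $\aleph_\omega$ carries no J\'onsson filter.
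Under \textsf{AD} this fails, but we shall see that its analog for Magidor filters holds.
The proof needs a recursion of length $\omega_1$.
Since there is no $\omega_1$-sequence of distinct reals, such a recursion cannot make arbitrary choices.
It can, however, choose larger and larger countable sets of ordinals.

We shall use the following theorem of Harrington and Kechris \cite{HK}.
For each $\lambda<\bd^1_\omega$ there is a surjection $\varphi:\R\rightarrow\lambda$ such that every game in which the players alternately choose reals $z_0,z_1,\ldots$, and whose payoff depends only on $(\varphi(z_k):k\in\omega)$, is determined.

\begin{lemma}
\label{lemchain}
Let $\omega_1\leq\lambda<\Theta$, and assume that $\lambda<\bd^1_\omega$ or $V=L(\R)$.
Let $\lhd$ be a relation on the countable subsets of $\lambda$ such that:
\begin{enumerate}
\item [$(a)$] For every $\sigma$ there is $\sigma'$ with $\sigma\lhd\sigma'$.
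\item [$(b)$] If $\sigma\lhd\sigma'\subseteq\sigma''$, then $\sigma\lhd\sigma''$.
\end{enumerate}
Then there is a $\subseteq$-increasing sequence $(E_\alpha:\alpha<\omega_1)$ of countable subsets of $\lambda$ such that $\bigcup_{\xi<\alpha}E_\xi\lhd E_\alpha$ for every limit $\alpha$.
\end{lemma}

\par\noindent\emph{Proof}. \newline
A \emph{selector} consists of a surjection $\varphi:\R\rightarrow\lambda$ and functions $\tau:{}^{<\omega}\R\rightarrow\R$ and $\Phi:{}^\omega\R\rightarrow{}^\omega\R$ such that
$$
\ran(\bar{z})\text{ is closed under }\tau\quad\Longrightarrow\quad\varphi''\ran(\bar{z})\lhd\varphi''\ran(\Phi(\bar{z})).
$$
We first show that a selector yields the required sequence.

For $\alpha<\omega_1$ let $\Omega_\alpha={}^\omega(\alpha+1)$, a product of discrete spaces.
Split each $g\in\Omega_\alpha$ into columns $g_0,g_1,\ldots\in\Omega_\alpha$ by a fixed pairing function.
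For $\xi\leq\alpha$ define $g^\xi\in\Omega_\xi$ by $g^\xi(k)=\min\{g(k),\xi\}$.
The maps $g\mapsto g^\xi$ and $g\mapsto(g_m^\xi:m\geq 1)$ are continuous and open, so they pull comeager sets back to comeager sets.

By recursion on $\alpha$ we define, for all $g\in\Omega_\alpha$, countable sets of reals $Y_\alpha(g)\subseteq X_\alpha(g)$ together with enumerations of them.
Let $Y_\alpha(g)$ be the closure under $\tau$ of
$$
\bigcup\{X_\xi(g_m^\xi):\xi\in\ran(g_0)\cap\alpha,\ m\geq 1\}.
$$
The function $g_0$ and the earlier enumerations provide a canonical enumeration $\bar{z}$ of $Y_\alpha(g)$.
Let $X_\alpha(g)=Y_\alpha(g)\cup\ran(\Phi(\bar{z}))$, enumerated by interleaving.
No choice is involved, and by $(b)$ we have $\varphi''Y_\alpha(g)\lhd\varphi''X_\alpha(g)$.
Now we remove the dependence on $g$:
$$
E_\alpha=\{t<\lambda:\{g\in\Omega_\alpha:t\in\varphi''X_\alpha(g)\}\text{ is nonmeager}\}.
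$$
For each $t\in E_\alpha$ there are $k\in\omega$ and a basic open set in which, for comeager many $g$, the $k$th element of $X_\alpha(g)$ has value $t$.
These data determine $t$, so $E_\alpha$ is countable.
Wellordered unions of meager sets are meager, and therefore:
\begin{enumerate}
\item [(i)] $\varphi''X_\alpha(g)\subseteq E_\alpha$ for comeager many $g\in\Omega_\alpha$.
\end{enumerate}
Let $\xi<\alpha$ and $t\in E_\xi$.
For comeager many $g\in\Omega_\alpha$ we have $\xi\in\ran(g_0)$, and some $g_m^\xi$ with $m\geq 1$ falls into the nonmeager set which witnesses $t\in E_\xi$.
Intersecting over all $\xi$ and $t$, we get:
\begin{enumerate}
\item [(ii)] $\bigcup_{\xi<\alpha}E_\xi\subseteq\varphi''Y_\alpha(g)$ for comeager many $g\in\Omega_\alpha$.
\end{enumerate}
By (i) and (ii) the sets $E_\alpha$ increase.
If $\alpha$ is a limit, then $Y_\alpha(g)=\bigcup_{\zeta<\alpha}Y_\zeta(g^\zeta)$ because $\tau$ is finitary.
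So by (i) at the ordinals $\zeta<\alpha$, equality holds in (ii) for comeager many $g$.
For such a $g$ which also satisfies (i),
$$
\bigcup_{\xi<\alpha}E_\xi=\varphi''Y_\alpha(g)\lhd\varphi''X_\alpha(g)\subseteq E_\alpha,
$$
and $(b)$ completes the construction.

Suppose that $\lambda<\bd^1_\omega$, and take $\varphi$ from the Harrington--Kechris theorem.
In a run $(z_k:k\in\omega)$, where II makes the odd moves, let $y(k)=\varphi(z_{4k+3})$ if this ordinal is finite and $y(k)=0$ otherwise.
View the real $y$ as a sequence of reals $(y_m:m\in\omega)$, and let II win iff
$$
\{\varphi(z_k):k\in\omega\}\lhd\{\varphi(y_m):m\in\omega\}.
$$
Given a strategy for I, take a countable $X\subseteq\R$ which is closed under it and satisfies $\omega\subseteq\varphi''X$.
By $(a)$ there is $y$ with $\varphi''X\lhd\{\varphi(y_m):m\in\omega\}$.
Player II wins by enumerating $X$ at the moves $4k+1$, and spelling out $y$ with members of $X$ at the moves $4k+3$.
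So II has a winning strategy $\tau$.
Let $\Phi(\bar{z})$ be the sequence $(y_m:m\in\omega)$ obtained when I plays $\bar{z}$ against $\tau$.
If $\ran(\bar{z})$ is closed under $\tau$, then it is exactly the set of moves of this run.
Hence $(\varphi,\tau,\Phi)$ is a selector.

Finally, suppose that $V=L(\R)$ and that the lemma fails for some $\lambda$ and $\lhd$.
A counterexample is coded by the prewellordering of a surjection $\varphi:\R\rightarrow\lambda$, together with the relation
$$
D=\{(\bar{z},\bar{z}'):\varphi''\ran(\bar{z})\lhd\varphi''\ran(\bar{z}')\}.
$$
By the coding lemma, a quantifier over subsets of $\omega_1\times\lambda$ amounts to a real quantifier.
So being a counterexample is projective in these two sets, and the existence of one is a $\Sigma^2_1$ statement.
By Solovay's basis theorem (see \cite{KoW}) there is a counterexample in which both sets are $\Delta^2_1$.
By Martin and Steel \cite{MS}, $D$ can then be uniformized by a function $\Phi$.
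With any $\tau$ this gives a selector, a contradiction.

\hfill \qedref{lemchain}

We need just one consequence of the Magidor property.
The coloring in its proof follows the one in \cite[Theorem 3.2]{BG}.

\begin{lemma}
\label{lemlocal}
Let $\mathscr{F}$ be an $\omega$-Magidor filter over $\lambda<\Theta$, and let $d:[\lambda]^2\rightarrow 2$.
Then there is $A\in\mathscr{F}$ such that for every $\zeta\in\acc(A)\cap\lambda$, some nonempty end-segment of $A\cap\zeta$ is $d$-homogeneous.
\end{lemma}

\par\noindent\emph{Proof}. \newline
Let $\pi:{}^\omega 2\rightarrow\lambda$ be onto, and for $x\in[\lambda]^{\omega\text{-bd}}$ put
$$
c(x)=\pi\big(d(x(2k),x(2k+1)):k\in\omega\big).
$$
Take $A\in\mathscr{F}$ on which $c$ omits a color.
If every end-segment of $A\cap\zeta$ contained pairs of both colors, then subsets of $A\cap\zeta$ would realize every member of ${}^\omega 2$, and no color would be omitted.

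\hfill \qedref{lemlocal}

For $E\subseteq\lambda$ and $t\leq\lambda$ define
$$
p_E(t)=\min((E\cup\{\lambda\})-t).
$$
As $E$ grows, $p_E(t)$ can drop only finitely many times, a device familiar from Shelah's pcf theory \cite{Shelah}.
Note that $p_E(p_{E'}(t))=p_E(t)$ whenever $E\subseteq E'$.

\begin{theorem}
\label{thmnecessary}
Let $\lambda<\Theta$ be a singular cardinal which carries an $\omega$-Magidor filter $\mathscr{F}$.
\begin{enumerate}
\item [$(\aleph)$] $\cf(\lambda)=\omega$.
\item [$(\beth)$] If $\lambda<\bd^1_\omega$ or $V=L(\R)$, then $\lambda$ is a limit of regular cardinals.
\end{enumerate}
\end{theorem}

\par\noindent\emph{Proof}. \newline
For $E\subseteq\lambda$ let $d_E(a,b)=0$ if $p_E(a)=p_E(b)$, and $d_E(a,b)=1$ otherwise.

$(\aleph)$ Let $E$ be cofinal in $\lambda$ of order type $\cf(\lambda)$, and let $A$ be given by Lemma \ref{lemlocal} for $d_E$.
Every end-segment of $A$ has size $\lambda>|E|$.
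So we can find $a_0<b_0<a_1<b_1<\cdots$ in $A$ with $p_E(a_k)=p_E(b_k)<a_{k+1}$.
Both colors occur cofinally below the supremum of this sequence, so the supremum is $\lambda$.

$(\beth)$ Assume towards contradiction that some uncountable cardinal $\rho<\lambda$ bounds the regular cardinals below $\lambda$.
For $A\in\mathscr{F}$ define
$$
K(A)=\{\zeta<\lambda:\zeta>0\text{ and }|A\cap(\alpha,\zeta)|>\rho\text{ for all }\alpha<\zeta\}.
$$
This is a set of limit ordinals, and it is closed in $\lambda$.
It is nonempty, since it contains the supremum of the first $\rho^+$ members of $A$.
Moreover $K(A\cap A')\subseteq K(A)\cap K(A')$, so any two of these sets intersect.
We claim:

\begin{center}
$(\star)$\quad If $E\subseteq\lambda$ and $|E|\leq\rho$, then $K(A)\cap\acc(E)=\emptyset$ for some $A\in\mathscr{F}$. \\
For such $A$ the set $p_E''K(A)$ is countable.
\end{center}

Take $A$ from Lemma \ref{lemlocal} for $d_E$, and suppose that $\zeta\in K(A)\cap\acc(E)$.
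Some end-segment of $A\cap\zeta$ is homogeneous.
Its color is not $0$, as $E$ is cofinal in $\zeta$.
Its color is not $1$, as $p_E$ cannot be injective on a set of size greater than $\rho$.
This proves the first part.
If $p_E''K(A)$ had infinitely many members below some ordinal less than $\lambda$, we would get a bounded sequence $\zeta_0\leq p_E(\zeta_0)<\zeta_1\leq p_E(\zeta_1)<\cdots$ with each $\zeta_k\in K(A)$.
Its supremum would lie in $K(A)\cap\acc(E)$.
This proves the second part.

For countable $\sigma,\sigma'\subseteq\lambda$ define
$$
\sigma\lhd\sigma'\quad\Longleftrightarrow\quad\exists A\in\mathscr{F}\ \forall\zeta\in K(A),\ p_{\sigma'}(\zeta)<p_\sigma(\zeta).
$$
Item $(b)$ of Lemma \ref{lemchain} is clear, and we verify $(a)$.
Given $\sigma$, choose for each limit $t\in\sigma$ a cofinal subset of $t$ of order type at most $\rho$.
This is where the bound on the regular cardinals is used.
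Applying $(\star)$ to the union of these sets, we obtain $A\in\mathscr{F}$ with $K(A)\cap\sigma=\emptyset$.
As $K(A)$ is closed, $\sup(K(A)\cap t)<t$ for every nonzero $t\in\sigma$.
Let $\sigma'$ consist of these suprema and of a countable cofinal subset of $\lambda$.
If $\zeta\in K(A)$ and $t=p_\sigma(\zeta)$, then $\sigma'$ meets $[\zeta,t)$, whether $t\in\sigma$ or $t=\lambda$.
Hence $\sigma\lhd\sigma'$.

Let $(E_\alpha:\alpha<\omega_1)$ be given by Lemma \ref{lemchain}.
Write $E_{<\alpha}=\bigcup_{\xi<\alpha}E_\xi$ and $E=E_{<\omega_1}$.
Each $E_\alpha$ has countable order type, so $|E|\leq\aleph_1\leq\rho$.
By $(\star)$ there is $A^*\in\mathscr{F}$ such that $I=p_E''K(A^*)$ is countable.

Let $\alpha<\omega_1$ be a limit ordinal, and let $A$ witness $E_{<\alpha}\lhd E_\alpha$.
Pick $\zeta\in K(A)\cap K(A^*)$, and let $t=p_E(\zeta)\in I$.
Then
$$
p_{E_\alpha}(t)=p_{E_\alpha}(\zeta)<p_{E_{<\alpha}}(\zeta)=p_{E_{<\alpha}}(t).
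$$
For a fixed $t$ this inequality holds for only finitely many $\alpha$, since $p_{E_\alpha}(t)$ is nonincreasing in $\alpha$.
So the countable limit ordinals are covered by countably many finite sets, a contradiction.

\hfill \qedref{thmnecessary}

This includes Theorem \ref{mtnecessary}.

\par\smallskip\noindent\emph{Proof of Theorem \ref{mtfirst}}. \newline
The first assertion is Corollary \ref{corprojective}.
By Jackson's analysis, only finitely many regular cardinals lie between $\omega$ and any given projective ordinal, see \cite{J10}.
So no singular cardinal below $\bd^1_\omega$ is a limit of regular cardinals, and Theorem \ref{thmnecessary} gives the second assertion.

\hfill \qedref{mtfirst}

Together with \cite[Theorem 3.6]{BG}, this separates the Magidor property from its filter version under determinacy.

\begin{corollary}
\label{corseparate}
There is no Magidor filter over $\aleph_\omega$.
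The cardinal $\aleph_{\omega+\omega}$ is Magidor, but carries no Magidor filter.
\end{corollary}

\hfill \qedref{corseparate}

Our results locate the first singular cardinal with a Magidor filter, but they do not characterize all such cardinals.
What is missing is the converse of Theorem \ref{mtnecessary}.

\begin{question}
\label{qconverse}
Assume $\mathsf{AD}+V=L(\R)$.
Does every limit of regular cardinals below $\Theta$ of countable cofinality carry a Magidor filter?
\end{question}

All the filters we constructed over singular cardinals are strong, so we also ask:

\begin{question}
\label{qstrong}
Assume \textsf{AD}.
Is there a singular cardinal below $\Theta$ which carries a Magidor filter, but no strong Magidor filter?
\end{question}

\end{document}
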